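# Exact minimum degree orderings in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Fahrbach and Fatehpuria compute an exact minimum degree ordering in $O(nm)$ time, which is cubic on dense graphs. We give a deterministic $O(n^{\omega+\varepsilon})$-time algorithm, by a reduction to Boolean matrix multiplication with polylogarithmic overhead. On sparse graphs the same algorithm attains the Yuster–Zwick bound for sparse matrix multiplication. It therefore beats $O(nm)$ by a polynomial factor whenever $m\ge n^{1+\delta}$ for a fixed $\delta>0$. We also improve the output-sensitive bound and give a reduction in the opposite direction.

## 1. Introduction

Let $G$ be a simple graph with vertices $0,\dots,n-1$, with $m$ edges, and without isolated vertices. To *eliminate* a vertex is to make its neighborhood a clique and then delete it. A *minimum degree ordering* repeatedly eliminates a vertex of minimum current degree. We break ties by smallest label.

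Let $f$ be the number of pairs that are adjacent at some time in this process. This is the number of off-diagonal positions in the pattern of the Cholesky factor, called $m^+$ in [1]. We work on a word RAM, and $\tilde O$ hides factors polylogarithmic in $n$.

### Previous results

The naive algorithm takes $O(n^3)$ time. Fahrbach, Miller, Peng, Sawlani, Wang and Xu [2] gave a randomized $\tilde O(md)$ algorithm, where $d$ is the largest degree of a vertex at its elimination. They also gave a near-linear algorithm for approximate orderings.

The best worst-case bound I know of is $O(nm)$, due to Cummings, Fahrbach and Fatehpuria [1]. They also prove the bounds $\tilde O(m\sqrt f)$ and $\tilde O(f\cdot\operatorname{maxdeg}G)$. All these exact bounds are cubic in the dense worst case.

The paper [1] also excludes time $O(nm^{1-\varepsilon})$ under the strong exponential time hypothesis. Its hard instances have $m=\tilde O(n)$, so that result gives no superquadratic lower bound for denser graphs.

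### New results

Let $\omega(\eta)$ be the exponent of multiplying a $b\times b^\eta$ matrix by a $b^\eta\times b$ matrix over $\mathbb Q$. Put $\omega=\omega(1)$ and $\alpha=\max\{\eta:\omega(\eta)=2\}$. As usual, these exponents also bound the time for Boolean products.

**Theorem 1.** Fix $\varepsilon>0$. The minimum degree ordering and its Cholesky pattern can be computed deterministically within each of the following bounds.

- **(a)** $\tilde O(B(n))$, if $n\times n$ Boolean matrices can be multiplied deterministically in time $B(n)$ and $B(n)/n^2$ is nondecreasing. In particular, $O(n^{\omega+\varepsilon})$.
- **(b)** $\tilde O\big(m^2/n^\eta+n^{\omega(\eta)+\varepsilon}\big)$, for any fixed $0<\eta\le1$.
- **(c)** $O\big(n^\varepsilon\big(mf^{1/(5-\omega)}+m^{(2\omega-4)/(\omega-1)}f^{1/(\omega-1)}\big)\big)$.
- **(d)** $O\big(n^\varepsilon\big(f+m^{1+1/(1+\alpha)}\big)\big)$.

Bound (b) is the Yuster–Zwick bound [3] for multiplying two $n\times n$ matrices with $m$ nonzeros.

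For $m=n^\mu$ with $\mu>1$, bounds (a) and (b) beat $nm$ polynomially. For $\mu=2$, use (a). For $\mu<2$, use (b) with $\eta$ slightly above $\mu-1$, together with $\omega(\eta)\le2+\eta(\omega-2)$. This needs only $\omega<3$.

The bound $\omega<2.372$ [4] gives time $O(n^{2.372})$. Recent preprints prove $\omega\le9/4$ [5], and $\omega(\eta)\le1+\eta+1/(4\eta)$ for $\eta\ge1/2$, so that $\alpha\ge1/2$ [6]. With these values, and omitting factors $n^\varepsilon$, the comparison is as follows.

| Regime | Bound of [1] | Theorem 1 |
|---|---|---|
| all graphs | $n^3$ | $n^{2.25}$ |
| $m=n^{1.5}$ | $n^{2.5}$ | $n^{2.147}$ |
| $m=n^{1.25}$ | $n^{2.25}$ | $n^2$ |
| in terms of $m,f$ | $mf^{1/2}$ | $mf^{4/11}+m^{2/5}f^{4/5}$ |
| $f\ge m^{5/3}$ | $mf^{1/2}$ | $f$ |

The proofs do not depend on [5, 6]. No worst-case improvement is claimed for $m=\tilde O(n)$. Section 7 shows that, at every density, the problem is at least as hard as testing whether a Boolean product of that density is all ones.

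### Idea of the proof

The difficulty is that the elimination order is not known in advance, so the work cannot be collected into one matrix product.

A degree drops by at most one per elimination. A vertex whose degree is far above the minimum can therefore be ignored for a while. Suppose instead that the degree of $u$ is within $O(L)$ of the minimum. Each clique recently created around $u$ has size close to the minimum degree, so it covers all but $O(L)$ neighbors of $u$. These cliques are then nearly equal, and their union can be found by Boolean products with only $\tilde O(L)$ columns. We do this in batches, at every scale $L$.

The proof uses several known tools: the clique representation of elimination graphs [7], hash-consing, ball growing [8], Bloom filters [9], and greedy derandomization of hashing in the style of Alon and Naor [10]. Step 4 of Lemma 6 adapts the hashing approach to output-sparse products of Abboud, Bringmann, Fischer and Künnemann [11].

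## 2. Structure of the elimination process

A vertex is *live* until it is eliminated. The symbols $N(u)$, $N[u]=N(u)\cup\{u\}$ and $\deg u$ refer to the current graph. *Step* $t$ eliminates $v_t$, and $W_t$ is its neighborhood just before that step. Thus $f=\sum_t|W_t|$ and $m\le f\le n^2/2\le2m^2$.

### Open cliques

The clique $W_t$ is *open* from the end of step $t$ until one of its vertices is eliminated. The step at which this happens is the *parent* of $t$. If $i$ is a child of $t$, then

$$v_t\in W_i,\qquad W_i\setminus\{v_t\}\subseteq W_t. \tag{1}$$

By induction, two live vertices are adjacent exactly when they are adjacent in $G$ or lie in a common open clique. Let $E_t$ be the set of $G$-neighbors of $v_t$ that are live at step $t$. Then

$$W_t=\Big(E_t\cup\bigcup_{i\text{ child of }t}W_i\Big)\setminus\{v_t\}. \tag{2}$$

For each vertex we keep the open cliques containing it, in order of creation. Once $v_t$ is chosen, (2) gives $W_t$. Every step has at most one parent, so this takes $\tilde O(f)$ time in total.

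Define the *volume* of $W_t$ by
$$\operatorname{vol}(t)=|E_t|+\sum_{i\text{ child of }t}\operatorname{vol}(i).$$
Let $\Gamma_t=W_t\setminus W_i$, where $i$ is a child with the largest $|W_i|$. If $t$ has no child, let $\Gamma_t=W_t$. **Every edge created at step $t$ has an endpoint in $\Gamma_t$.** By (1), every child $i$ satisfies

$$|\Gamma_t|\le|W_t\setminus W_i|=|W_t|-|W_i|+1. \tag{3}$$

**Lemma 2.** We have $|W_t|\le\operatorname{vol}(t)$. At any time the open cliques have total volume at most $m$. Moreover, $\sum_t|\Gamma_t|=O(m\log n)$.

*Proof.* The first claim follows from (2). The volume counts the edges of $G$ removed by $t$ and its descendants. Distinct open cliques have disjoint subtrees, which gives the second claim.

If $i$ is a child of largest volume, (2) and (3) give $|\Gamma_t|\le\operatorname{vol}(t)-\operatorname{vol}(i)$. Charge this to the edges counted by $t$ but not by $i$. If $t$ has no child, charge all edges counted by $t$. An edge is charged at the step that removes it, and afterwards only when the volume of its subtree at least doubles. ∎

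### The threshold

We describe the process using a threshold $D$, initially $0$. A *tick* is one of two operations:

- if some live vertex has degree at most $D$, perform the next step of the minimum degree ordering;
- otherwise *raise* $D$ by one.

The process stops when no live vertex remains. Let $D_t$ be the threshold at step $t$. The step is *full* if $|W_t|=D_t$, and *short* if $|W_t|<D_t$. The first step is full, and so is the first step after any raise.

**Lemma 3.** $\sum_{t\text{ short}}|\Gamma_t||W_t|\le2f$.

*Proof.* When the threshold reached $D_t$, the vertex $v_t$ was live and had degree at least $D_t$. Hence $\sum_tD_t\le2f$.

Consider a full step $i$ followed by a maximal run $i+1,\dots,k$ of short steps. The threshold has a constant value $D$ during these steps. We claim that $t-1$ is a child of $t$ for $i<t\le k$.

Before step $i$ all degrees were at least $D$. So $v_t$ lost a neighbor at some step $j$ with $i\le j<t$, which means $v_t\in W_j$. By induction, each of the steps $j,\dots,t-2$ is a child of the next step. Thus (1) gives $v_t\in W_{t-1}$, proving the claim.

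Summing (3) now gives
$$\sum_{t=i+1}^k|\Gamma_t|\le|W_k|-D+(k-i)\le k-i.$$
The run therefore contributes at most $(k-i)D=\sum_{t=i+1}^kD_t$. ∎

## 3. The stored graph and immediate updates

The algorithm stores a subgraph $H$ of the current graph, initially $G$. It deletes eliminated vertices from $H$ and inserts only edges of the current graph. An attempt to insert a loop or an existing edge does nothing.

At most $f$ edges ever belong to $H$. We set aside $\tilde O(1)$ time for each of them, $\tilde O(f)$ in total, and omit this cost from the bounds for subroutines.

Store each set $W_t$ and $N_H[u]$ as a binary trie on vertex labels. Trie nodes are immutable, and equal subtries share one identifier. A balanced search tree on pairs of child identifiers enforces this sharing. Inserting or deleting an element takes $\tilde O(1)$ time. We can list the symmetric difference of two stored sets with $\tilde O(1)$ delay per element, by descending both tries and skipping equal subtries.

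For a clique $W\ni u$, call $u$ **$s$-close to $W$** if $|N[u]\setminus W|\le s$.

The routine $\mathrm{Merge}(u,W,s)$ lists $W\triangle N_H[u]$ and inserts $ux$ for each listed $x\in W$. It aborts after seeing $s+1$ elements outside $W$. It costs $\tilde O(s)$, apart from actual insertions. If it finishes, then $W\subseteq N_H[u]$. It always finishes when $u$ is $s$-close to $W$.

**Lemma 4 (immediate update).** Fix $s\ge1$. There is a routine which, called just after step $t$, inserts edges and declares some vertices of $W_t$ *successful*, so that:

1. every edge created in step $t$ at a successful vertex is in $H$;
2. every vertex of $W_t$ that is $s$-close to $W_t$ is successful.

With at most one call per step, the total time is $\tilde O(sm+f)$. Other routines may insert edges between calls.

*Proof.* Let $w(u)\ge1$ count the edges at $u$ that have so far belonged to $H$. The *type* of $u$ is $\lfloor\log_2w(u)\rfloor$, brought up to date at the start of each call. If $n_\tau$ vertices ever have type $\tau$, then $n_\tau2^\tau\le2f$.

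We maintain disjoint *groups*, initially none. Each group is a clique of live vertices of one type, and has a *rank*. A vertex leaves its group when it is eliminated or changes type. No vertex is ever added to an existing group. Live vertices outside all groups are *free*.

*Regrouping.* Write $W=W_t$. A group is *near* if it meets $W$ and has at most $s$ vertices outside $W$. Using stored group sizes, one scan of $W$ finds the near groups and the free vertices of $W$. Apply the following rules as long as possible.

- **R1.** Turn $4s$ free vertices of $W$ of equal type into a new group of rank $0$.
- **R2.** Replace two near groups $K,K'$ of equal type and equal rank $j$ by a new group $(K\cup K')\cap W$ of rank $j+1$. Their other vertices, at most $2s$, become free.

New groups are near. Suppose R1 is applied $F$ times to type $\tau$ over the whole execution. Then R2 is applied at most $F$ times to that type. Counting free vertices gives $4sF\le n_\tau+2sF$, so $4sF\le2n_\tau$.

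A group of rank $j$ descends from $2^j$ groups of rank $0$, so ranks are $O(\log n)$. For each rank, the initial sizes of the groups of type $\tau$ sum to at most $4sF$. Hence

$$\sum_{K\text{ of type }\tau}(\text{initial size of }K)=O(n_\tau\log n). \tag{4}$$

This pays for all applications of the rules. After regrouping, $W$ has $O(s\log n)$ free vertices and there are $O(\log^2n)$ near groups.

*Inserting edges.* For each $x\in\Gamma_t$, do the following.

- Run $\mathrm{Merge}(x,W,s)$.
- Insert $xu$ for every free $u\in W$.
- For each near group $K$, scan a list $R(K,x)$. This list is initialized to $K$ when the pair $(K,x)$ first occurs, and is kept between calls. Discard entries that have left $K$. For each other entry $u\in W$, insert $xu$ and discard $u$.

A member of $K$ absent from $R(K,x)$ already lies in $N_H[x]$. So after the scan, $K\cap W\subseteq N_H[x]$.

Declare $x\in\Gamma_t$ successful if its Merge finished. Declare $u\in W\setminus\Gamma_t$ successful if it is free or in a near group. Property 1 holds because all new edges meet $\Gamma_t$. If $u\in W$ lies in a group $K$ that is not near, then $|N[u]\setminus W|\ge|K\setminus W|>s$. Together with the guarantee for Merge, this gives property 2.

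*Cost.* A scan leaves at most $s$ entries in its list. Apart from first scans, the work is therefore $\tilde O(s)$ per element of $\Gamma_t$. By Lemma 2 this is $\tilde O(sm)$ in total.

In a first scan, at most $s+1$ entries lie outside $W\setminus\{x\}$, and the same bound covers them. For any other entry $u$, the edge $ux$ either enters $H$ during this call or was there before the call. An edge entering during the call accounts for at most two entries. For fixed $K$ of type $\tau$ and fixed $u\in K$, the second case occurs for fewer than $2^{\tau+1}$ vertices $x$. By (4), these entries number
$$\sum_\tau O(n_\tau2^\tau\log n)=\tilde O(f).\qquad∎$$

## 4. Unions of nearly equal cliques

Let $M(a,b,c)\ge ab+bc+ac$ be a time bound for multiplying Boolean matrices of dimensions at most $a\times b$ and $b\times c$. By cutting into blocks, enlarging one dimension by a factor $k\ge1$ costs a factor $O(k)$.

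**Lemma 5 (separating hash functions).** Let $(S_j,T_j)$ be pairs of sets of $O(\log n)$-bit integers, of total size $N\le n^{O(1)}$. Suppose $|T_j|\le k$ for all $j$, where $k\ge1$. In deterministic time $\tilde O(N)$ one can tabulate $O(\log n)$ functions $\varphi$ with values in $\{0,\dots,4k-1\}$ such that, for every $j$ and $x\in S_j$, some $\varphi$ satisfies
$$\varphi(x)\notin\varphi(T_j\setminus\{x\}).$$

*Proof.* Elements occurring in no set receive value $0$. Call $(j,x)$ with $x\in S_j$ a *demand*. It suffices to construct one function that meets at least half of the $U$ demands still unmet, and then repeat.

A *conflict* is a triple $(j,x,y)$ with $(j,x)$ unmet and $y\in T_j\setminus\{x\}$. There are at most $kU$ conflicts. We choose $\lceil\log_2(2k)\rceil$ output bits, one position at a time. A conflict *survives* while the chosen bits of $x$ and $y$ agree.

For one position, treat the elements in turn. Give each element the bit that destroys at least half of its surviving conflicts with already treated elements. Each position thus halves the number of surviving conflicts. At the end at most $U/2$ survive, so at least $U/2$ demands are met.

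Conflicts need not be listed. For each $j$ and each bit string that occurs, keep two counters. One counts treated elements of $T_j$ with that string. The other counts treated $x$ with that string for which $(j,x)$ is an unmet demand. Both choices for an element can then be evaluated with $O(1)$ dictionary lookups per occurrence of that element in the input. ∎

**Lemma 6 (batch update).** Let $X$ be a set of at most $\Delta$ live vertices, and let $s\ge1$. Each $u\in X$ has a list $\mathcal A(u)$ of open cliques containing $u$. Suppose at most $r$ distinct cliques occur, each of size at most $2\Delta$. Call $u$ *good* if it is $s$-close to every clique in its list, and put $Z(u)=\bigcup\mathcal A(u)$.

In deterministic time $\tilde O(M(\Delta,r,s))$ one can insert edges and declare some vertices of $X$ successful, including all good ones, so that $Z(u)\subseteq N_H[u]$ for every successful $u$.

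*Proof.* Vertices with empty lists succeed at once. The others succeed unless they are rejected below. We may assume $1\le r\le n$. Put $\rho=2s(1+\lceil\log_2r\rceil)$.

The *distance* between two sets is the size of their symmetric difference. Two cliques in the list of a good vertex $u$ have distance at most $2s$, since each is a subset of $N[u]$ missing at most $s$ elements.

**Step 1: clustering.** While an unprocessed vertex remains, choose a clique $Q$ in its list as the *center* of a new cluster. Set $\mathcal B_0=\{Q\}$ and perform rounds $j=0,1,\dots$.

In round $j$, start with $\mathcal B_{j+1}=\mathcal B_j$. Process every unprocessed $u$ whose list meets $\mathcal B_j$, as follows. For each $W\in\mathcal A(u)$ not yet in $\mathcal B_{j+1}$, test whether
$$|W\triangle Q|\le2s(j+1).$$
If so, add $W$ to $\mathcal B_{j+1}$. If not, reject $u$ and stop reading its list. If $u$ is not rejected, assign it to this cluster.

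End the cluster after the first round with $|\mathcal B_{j+1}|\le2|\mathcal B_j|$. Call $\mathcal B_{j+1}$ its *family* and $\mathcal B_j$ its *interior*.

Members of $\mathcal B_j$ are within distance $2sj$ of $Q$. By the triangle inequality, no good vertex is rejected. In the last round $2^j\le|\mathcal B_j|\le r$, so the whole family is within distance $\rho$ of $Q$.

When a cluster ends, no unprocessed list meets its interior. The interiors are therefore disjoint, and the families have total size at most $2r$. Every distance test either enlarges a family or rejects a vertex. So there are at most $2r+\Delta$ tests. Each takes $\tilde O(s)$ time, by listing at most $\rho+1$ elements of a symmetric difference. With inverted lists, the remaining work is $\tilde O(\Delta r)$.

Make a separate copy of a clique for each family containing it. The list of an assigned vertex now refers to the copies in its own cluster. Below, $Q$ always denotes the center of the relevant cluster. Compute $Q\setminus W$ and $W\setminus Q$ for each copy $W$.

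Suppose each copy is given a set $F(W)\subseteq\{0,\dots,16\rho-1\}$. One Boolean product of shape $\Delta\times2r\times16\rho$ then computes $\bigcup_{W\in\mathcal A(u)}F(W)$ for all assigned $u$. Call this a *union query*.

**Step 2: one clique.** For each assigned $u$, choose $W^u\in\mathcal A(u)$ and run $\mathrm{Merge}(u,W^u,s)$. Reject $u$ if it aborts. It remains to find $Z(u)\cap(Q\setminus W^u)$ and $Z(u)\setminus Q$.

**Step 3: inside the center.** Apply Lemma 5 with $k=\rho$ to the pairs $(Q\cap W,\;Q\setminus W)$, one per copy. Their total size is $O(r\Delta)$. For each resulting $\varphi$, make a union query with
$$F_\varphi(W)=\{0,\dots,4\rho-1\}\setminus\varphi(Q\setminus W).$$
If $x\in Q\setminus W$, then $\varphi(x)\notin F_\varphi(W)$ for all $\varphi$. If $x\in Q\cap W$, then $\varphi(x)\in F_\varphi(W)$ for some $\varphi$. Hence, for $x\in Q$,
$$x\in Z(u)\iff\varphi(x)\in\bigcup_{W\in\mathcal A(u)}F_\varphi(W)\ \text{ for some }\varphi.$$
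Test the at most $\rho$ vertices $x\in Q\setminus W^u$, and insert $ux$ for those in $Z(u)$.

**Step 4: outside the center.** A good vertex satisfies
$$|Z(u)\setminus Q|\le|N[u]\setminus W^u|+|W^u\setminus Q|\le2\rho.$$
Let $\Pi_i(u)$ be the set of $i$-bit prefixes of labels in $Z(u)\setminus Q$. We compute these sets for $i=1,\dots,\lceil\log_2n\rceil$, and reject $u$ as soon as $|\Pi_i(u)|>2\rho$. This rejects no good vertex.

For $i=1$, let $T(u)=\{0,1\}$. For $i>1$, let $T(u)$ consist of the one-bit extensions of the members of $\Pi_{i-1}(u)$. Then $\Pi_i(u)\subseteq T(u)$ and $|T(u)|\le4\rho$.

Apply Lemma 5 to the pairs $(T(u),T(u))$. For each $\varphi$, let $F(W)$ be the set of hash values of the $i$-bit prefixes in $W\setminus Q$. A union query returns $\varphi(\Pi_i(u))$. For $y\in T(u)$, the separation property gives
$$y\in\Pi_i(u)\iff\varphi(y)\in\varphi(\Pi_i(u))\ \text{ for every }\varphi.$$
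This determines $\Pi_i(u)$. The last round yields $Z(u)\setminus Q$, and we insert the corresponding edges.

There are $O(\log^2n)$ union queries. All other work takes $\tilde O(\Delta r+\Delta s+rs)$ time. ∎

## 5. The algorithm

The algorithm has one parameter $g\ge1$, a power of two. Some live vertices are marked *certified*. Initially all are. We will show that a certified vertex has its complete neighborhood in $H$.

**Performing a tick.** Keep the certified vertices in a heap, ordered by $H$-degree and then by label. If the heap is nonempty and its first vertex has $H$-degree at most $D$, eliminate that vertex. Otherwise raise $D$.

After step $t$, update $H$ as follows.

- If the step is short or $D<8g$, insert all pairs in $\Gamma_t\times W_t$.
- Otherwise apply Lemma 4 with $s=2g$. The unsuccessful vertices of $W_t$ lose their certification.

**Epochs.** For a power of two $\Delta\ge8g$, *epoch $\Delta$* is the period in which $\Delta\le D<2\Delta$. Its *levels* are $L=g,2g,4g,\dots,\Delta/8$. The last of these is the *top* level.

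**Clocks.** Number the ticks after the raise that opens the epoch as $1,2,\dots$. A tick *counts for* a live vertex $u$ if at least one of the following holds:

- it is a raise;
- it is a step $t$ with $u\in W_t$;
- its number is divisible by $\lceil n/\Delta\rceil$.

The *clock* $c(u)$ is the number of ticks of the current epoch that have counted for $u$.

**Schedule.** Each level $L$ has a queue $X_L$. At the start of an epoch, reset the clocks and queues, and call Refresh at the top level on all live vertices. After every later tick of the epoch, do the following.

1. For each level $L$, add to $X_L$ every vertex whose clock has just advanced to a multiple of $L$.
2. For each level $L$ dividing the tick number, in decreasing order, call Refresh at level $L$ on the live vertices of $X_L$. Then empty $X_L$.

**Refresh at level $L$.** First form a list for each given vertex $u$.

- At the top level, $\mathcal A(u)$ consists of all open cliques that contain $u$ and have volume at least $g$.
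- At a lower level, skip $u$ unless it was certified at some moment of this epoch when its clock was at least $c(u)-4L$. If $u$ is not skipped, $\mathcal A(u)$ consists of the open cliques that contain $u$, have size at least $D-4L$, and were created in one of the last $4L$ ticks of this epoch that counted for $u$.

Split the vertices that were not skipped into as few blocks of size at most $\Delta$ as possible. Apply Lemma 6 to each block with $s=20L$, and certify the successful vertices. The lemma applies because every clique created so far has size at most $D<2\Delta$.

A "moment" always means a time between operations. An operation is either a refresh, or a tick together with its updates to $H$, the certifications and the clocks.

### Correctness

Define the *slack* of $u$ as $\sigma(u)=\deg u-D$. Passing $u$ to Refresh at level $L$ is an *$L$-visit* of $u$. The opening refresh of an epoch counts as a visit at every level. Two facts hold within an epoch.

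**(F1)** The slack of $u$ drops by at most one in a tick that counts for $u$. It is unchanged in all other ticks.

**(F2)** The clock of a live vertex has advanced by less than $2L$ since its last $L$-visit. Indeed, it reaches a multiple of $L$ within $L$ advances, and the queue is served at most $L-1$ ticks later.

**Lemma 7.** The following invariants hold.

- **(A)** Every certified vertex $u$ has $N_H[u]=N[u]$.
- **(B)** Just after an $L$-visit, $u$ is certified if $\sigma(u)\le4L$.
- **(C)** Before each tick, every live vertex with $\sigma(u)\le0$ is certified.

By (A) and (C), the algorithm performs exactly the ticks of Section 2. It therefore outputs the minimum degree ordering.

*Proof.* We use induction over the operations.

*(A).* A step changes only the neighborhoods of vertices in $W_t$. It inserts all new edges at the vertices that remain certified.

For a refresh, it suffices to show that if $u$ is not skipped, every current edge $ux$ missing from $H$ lies in a clique of $\mathcal A(u)$. Such an edge was created at a full step $t$ with $|W_t|=D_t\ge8g$. Follow parents from $t$ until reaching an open clique $W_{t'}$. Since $u$ and $x$ are live, (1) shows that both lie in every clique on this path.

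We have $\operatorname{vol}(t')\ge\operatorname{vol}(t)\ge|W_t|\ge g$. This settles the top level.

At a lower level, consider the moment of certification required by Refresh. By (A) at that moment, step $t$ came after it. Thus at most $4L$ ticks from step $t$ onward have counted for $u$. They include all steps on the path and all raises since $t$. So $W_{t'}$ was created recently enough. Also, each step on the path reduces the clique size by at most one, and each raise increases $D$ by one. Hence $|W_{t'}|\ge D-4L$, and $W_{t'}\in\mathcal A(u)$.

*(B).* Suppose $\sigma(u)\le4L$. At the top level,
$$|N[u]|\le D+4L+1\le2\Delta+4L=20L.$$
So $u$ is good in Lemma 6 and becomes certified. This also proves (B) at every level for the opening refresh.

At a lower level, consider the last $2L$-visit of $u$. By (F2), the clock has since advanced by less than $4L$. By (F1), the slack at that visit was at most $8L$. By (B) for that earlier visit, $u$ was certified then, so it is not skipped now. Every $W\in\mathcal A(u)$ is a subset of $N[u]$, and therefore
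$$|N[u]\setminus W|\le(D+4L+1)-(D-4L)\le20L.$$
Thus $u$ is good and becomes certified.

*(C).* While $D<8g$, all live vertices are certified. Within an epoch, suppose $\sigma(u)\le0$. By (F1) and (F2), its slack has been less than $2g$ at every moment since its last $g$-visit. By (B), it was certified after that visit. After any later full step $t$ with $u\in W_t$,
$$|N[u]\setminus W_t|=\deg u+1-D=\sigma(u)+1\le2g.$$
So $u$ was successful in Lemma 4 and kept its certification. ∎

## 6. Running time

Let $n_\Delta$ be the number of live vertices at the start of epoch $\Delta$. They all have degree at least $\Delta$, so
$$\Delta<n_\Delta\le n,\qquad n_\Delta\Delta\le2f. \tag{5}$$
Lemma 2, applied to the next step, also gives $\Delta\le m$.

Put $h=\min\{n,m/g\}$. Since $L\ge g$, we have $hL/\Delta\ge1$ at every level.

**Proposition 8.** The algorithm takes time
$$\tilde O\Big(f+gm+\max_{\Delta,L}\ \frac{n_\Delta}{L}\,M\Big(\Delta,\frac{hL}{\Delta},L\Big)\Big), \tag{6}$$
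where the maximum is over the epochs that occur and their levels, and is $0$ if there are none.

*Proof.* By Lemmas 2, 3 and 4, the updates after steps cost $\tilde O(f+gm)$ in total.

Epoch $\Delta$ has at most $n_\Delta$ steps and fewer than $\Delta$ raises, so it has at most $2n_\Delta$ ticks. At most $2\Delta$ of them have a number divisible by $\lceil n/\Delta\rceil$. Each step has $|W_t|<2\Delta$. The clocks therefore advance at most $5n_\Delta\Delta$ times in total. By (5), maintaining the clocks, queues and heap costs $\tilde O(f)$.

It follows that level $L$ handles $O(n_\Delta\Delta/L)$ vertices in $O(n_\Delta/L)$ calls. So it applies Lemma 6 to $O(n_\Delta/L)$ blocks.

We claim that each call involves $r=O(hL/\Delta)$ distinct cliques.

- At the top level, $L/\Delta=1/8$. There are at most $n$ open cliques, and by Lemma 2 at most $m/g$ of them have volume at least $g$.
- At a lower level, each listed clique has size at least $D-4L\ge\Delta/2$. By Lemma 2 there are at most $2m/\Delta\le2(m/g)L/\Delta$ such cliques. Also, every $\lceil n/\Delta\rceil$-th tick counts for all live vertices. So all listed cliques were created in the last $O(nL/\Delta)$ ticks.

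It remains to build the lists. For the top level, maintain for each vertex a separate list of its open cliques of volume at least $g$. For lower levels, stamp the entries of its clique list with the epoch and clock value, and read at most the last $4L$ entries. Also record when the vertex was last certified. A block's lists then take $\tilde O(\Delta r+\Delta L)$ time to build, which is within the bound of Lemma 6.

There are $O(\log^2n)$ pairs $(\Delta,L)$, which gives (6). ∎

**Proof of Theorem 1.** Write $C$ for one term of the maximum in (6). Polylogarithmic factors are absorbed by adjusting $\varepsilon$ where necessary.

*(a).* Take $g=1$ and use $h\le n$. Cut each product into $L\times L\times L$ products. Their total number is
$$O\Big(\frac nL\cdot\frac\Delta L\cdot\frac n\Delta\Big)=O(n^2/L^2).$$
Hence $C=O(n^2B(L)/L^2)=O(B(n))$. Also $f+m=O(n^2)=O(B(n))$.

*(b).* Let $g\ge1$ be the least power of two that is at least $m/n^\eta$. Since $m\ge n/2$, we have $gm=O(m^2/n^\eta)$. Also $h\le n^\eta$. Put
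$$\beta=\omega(\eta)+\varepsilon,\qquad r=n^\eta L/\Delta\ge1,\qquad b=\min\{L,r^{1/\eta}\}.$$
Cutting into $b\times b^\eta\times b$ products gives
$$C=O\big(n\Delta r\,b^{\beta-2-\eta}\big).$$
If $b=L$, this is $O(n^{1+\eta}L^{\beta-1-\eta})$. Otherwise $r=b^\eta$, and it is $O(n\Delta b^{\beta-2})$. Both are $O(n^\beta)$, because $\beta\ge2\ge1+\eta$ and $b,L,\Delta\le n$. Finally $f\le n^2\le n^\beta$.

*(c).* If an epoch occurs, then $r=m/g\ge1$ bounds the middle dimension. Cut into square products of side $b=\min\{L,r\}$. Using (5) and $L\ge g$,
$$C=O\big(n^\varepsilon fr\,b^{\omega-3}\big)=O\Big(n^\varepsilon f\big(mg^{\omega-4}+(m/g)^{\omega-2}\big)\Big).$$
Let $g$ be the least power of two with
$$g\ge\max\big\{f^{1/(5-\omega)},\ (fm^{\omega-3})^{1/(\omega-1)}\big\}.$$
Then $C=O(n^\varepsilon gm)$, and $n^\varepsilon gm$ is within a constant factor of the claimed bound. Since $f\le2m^2$, we also have $f=O(gm)$ and $g\le4m$. The same calculation works with any upper bound in $[\omega,3]$ in place of $\omega$.

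The value of $f$ need not be known. Interleave the runs for all powers of two $g\le4m$, and stop when one finishes. All runs compute the same ordering.

*(d).* Let $g$ be the least power of two that is at least $m^{1/(1+\alpha)}$. The middle dimension is at most $m/g\le g^\alpha\le L^\alpha$. Cutting into $L\times L^\alpha\times L$ products and using (5) gives
$$C=O\Big(\frac{n_\Delta}{L}\cdot\frac\Delta L\cdot L^{2+\varepsilon}\Big)=O(n^\varepsilon f).\qquad∎$$

## 7. A reduction in the opposite direction

We use the following result of [1, Theorem 4.6]. For any set $U$ one can construct, in near-linear time, a *filler*: a graph on $U$ and some extra vertices, with $O(|U|\log|U|)$ vertices and edges, having two properties.

1. Eliminating all extra vertices leaves the clique on $U$.
2. After eliminating any proper subset of the extra vertices, every minimum degree vertex is extra, and every remaining extra vertex has degree at most $|U|-3$.

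The reduction in [1] uses one filler per input set, which can produce at least as many vertices as the input has ones. Using only two fillers preserves the density.

**Theorem 9.** Let $P,P'$ be Boolean $n\times n$ matrices with $m$ ones in total. In $\tilde O(m+n)$ time one can build a graph with $O(n\log n)$ vertices and $O(m+n\log n)$ edges. From any minimum degree ordering of this graph, one can decide in $\tilde O(m+n)$ time whether the Boolean product $PP'$ is all ones.

*Proof.* Take vertices $a_i,b_i,c_i$ for $1\le i\le n$, and a set $Y$ of $n+2$ further vertices. Add the edge $a_ib_k$ when $P_{ik}=1$, and the edge $b_kc_j$ when $P'_{kj}=1$. Add fillers on $Y\cup\{a_1,\dots,a_n\}$ and on $Y\cup\{c_1,\dots,c_n\}$, with disjoint sets of extra vertices.

Call the $a_i$, the $c_j$ and the vertices of $Y$ *terminals*. Let $v$ be the first terminal eliminated. Until then:

- each live $b_k$ has degree at most $2n$;
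- each live extra vertex has the same degree as in its own filler, which is at most $2n-1$;
- each terminal has at least the degree it has in any filler containing it.

By property 2, when $v$ is chosen, a filler containing $v$ has no extra vertices left. By property 1, $\deg v\ge2n+1$. Since $v$ has minimum degree, all nonterminals have already been eliminated.

The graph is now complete, except for the pairs $a_ic_j$ with $(PP')_{ij}=0$. So $PP'$ is all ones exactly when $v$ is adjacent to every other terminal. This is automatic if $v\in Y$. Otherwise it is checked by computing one row or column of $PP'$, in $O(m+n)$ time. ∎

Consequently, a polynomial improvement on Theorem 1(a,b) at any density would give an all-ones test polynomially faster than both dense multiplication and the Yuster–Zwick algorithm at that density. This is a reduction only, and no unconditional lower bound is claimed.
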